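\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,itemsep=2pt,topsep=3pt}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Cp}{\mathscr{C}_{\mathsf{p}}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Rp}{\mathscr{R}_{\mathsf{p}}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
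\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Initial Algebras by Shifting Cocones\\[4pt]
\large A Short Proof of the Unchained Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wißmann and Milius (2024) proved that the initial algebra of a
$\lambda$-accessible endofunctor $F$ on a locally $\lambda$-presentable
category is the colimit of the recursive coalgebras with
$\lambda$-presentable carrier. Their proof, and the shorter one by Urbat and
Wißmann (2026) for the finitary case, factorize morphisms through filtered
colimits and then compare the factorizations.

We give a proof without either step. One explicit formula shows that the
diagram of these coalgebras and its image under $F$ have the same cocones,
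for \emph{every} endofunctor $F$. The colimit is therefore an initial algebra
as soon as $F$ preserves it. The argument needs only a dense subcategory
closed under binary coproducts. It also yields the $\Fil$-accessible version
of the theorem, with one hypothesis fewer.
\end{abstract}

\section{Introduction}

Inductive data types are modelled by initial algebras. Lists over an alphabet
$\Sigma$, for instance, form the initial algebra of the set functor
$FX = 1+\Sigma\times X$, and initiality is what allows one to define functions
by recursion on lists. The classical way to obtain an initial algebra is
Adámek's chain~\cite{Adamek74}
\[
  0 \to F0 \to F^2 0 \to F^3 0\to \cdots,
\]
which in general has to be continued transfinitely.

Wißmann and Milius~\cite{WM24} replaced the chain by a single colimit of
\emph{recursive} coalgebras. These are the coalgebras $x\colon X\to FX$ for
which the equation $h = b\circ Fh\circ x$ has exactly one solution
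$h\colon X\to B$ in every algebra $b\colon FB\to B$. For the functor above, a
finite suffix-closed set of lists is an example, with $x$ splitting a nonempty
list into head and tail. Their theorem says that, for a $\lambda$-accessible
endofunctor on a locally $\lambda$-presentable category, the colimit
$\alpha\colon A\to FA$ of all recursive coalgebras with $\lambda$-presentable
carrier has an invertible structure, and that $(A,\alpha^{-1})$ is the initial
algebra. The difficulty lies in inverting $\alpha$.

\subsection{Overview of the Contribution}

Let $V$ be the diagram that sends each of these coalgebras $(X,x)$ to its
carrier $X$. Our proof rests on the following fact (Lemma~\ref{L:shift}):
\begin{center}
  \itshape The diagrams $V$ and $FV$ have the same cocones, whatever the
  functor $F$.
\end{center}
A cocone $d$ of $FV$ gives the cocone $c_X = d_X\circ x$ of $V$. The inverse
passage is given by
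\[
  d_X\circ p = c_{X_p}\circ\inr
  \qquad\text{for $p\colon P\to FX$ with $P$ presentable},
\]
where $X_p$ is the coalgebra obtained from $X$ by adjoining $P$ as new states
with successors $p$. If $F$ preserves the colimit $A$ of $V$, it follows that
$FA\cong \operatorname{colim} FV\cong \operatorname{colim} V = A$.

Neither filteredness nor the defining property of presentable objects enters
this argument. It proves a general theorem about dense subcategories
(Theorem~\ref{T:dense}). Both forms of the result of Wißmann and Milius follow
by checking its hypotheses: the one for locally presentable categories
(Theorem~\ref{T:lp}) and the one for $\Fil$-accessible categories
(Theorem~\ref{T:fil}). We prove all the facts about coalgebras that we use. In
particular, we do not presuppose that an initial algebra exists, and we use no
transfinite recursion.

\paragraph{Structure of this paper.}
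Section~\ref{sec:prelim} fixes the terminology. The proof is in
Section~\ref{sec:main}. Section~\ref{sec:compare} relates it to the chain and
to the earlier proofs, and Section~\ref{sec:concl} concludes.

\subsection{Related Work}

The theorem is due to Wißmann and Milius~\cite{WM24}, who also formalized it
in Agda. The closest work, and the simplest earlier proof known to us, is that
of Urbat and Wißmann~\cite{UW26}. They treat finitary functors on locally
finitely presentable categories, and they prove a companion theorem for
well-founded coalgebras.

The coalgebras $X_p$ are not new. They go back to the construction of the
rational fixed point by Adámek, Milius and Velebil~\cite{AMV06}, and they
appear in Urbat's generalization of it, which covers sifted
colimits~\cite{Urbat17}. They are the main tool of both \cite{WM24} and
\cite{UW26}, and we take the name \emph{coproduct extension} from the latter.
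Their elementary properties (Lemma~\ref{L:ext}), including the use of the
codiagonal, occur in~\cite{WM24}. So does the transfer of a recursive coalgebra
along a retraction, which we use for Theorem~\ref{T:fil}. What we add is
Lemma~\ref{L:shift}, obtained by applying density to the objects $FX$ rather
than to $FA$.

Recursive coalgebras originate with Osius~\cite{Osius74} and
Taylor~\cite{Taylor99}. For the standard facts in Lemma~\ref{L:colim}, see
Capretta et al.~\cite{CUV06} and Adámek et al.~\cite{AMM21}. The latter paper
obtains initial algebras from pre-fixed points by Pataraia's theorem. Pitts and
Steenkamp~\cite{PS21} and van den Berg~\cite{vdB26} take a different route and
develop constructive forms of iteration.

\section{Categorical Preliminaries}\label{sec:prelim}

We write $\inl$ and $\inr$ for the injections of a binary coproduct, $[f,g]$
for copairing, and $\nabla=[\id,\id]$ for the codiagonal.

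\subsection{Density and Finiteness in a Category}

For a full subcategory $\PP$ of $\C$ and an object $Y\in\C$, the slice $\PP/Y$
has as objects the morphisms $p\colon P\to Y$ with $P\in\PP$. Its morphisms
from $p$ to $q\colon Q\to Y$ are the $g\colon P\to Q$ with $q\circ g=p$.

\begin{definition}
The subcategory $\PP$ is \emph{dense} if, for every $Y\in\C$, the morphisms
$p\colon P\to Y$ form a colimit of the projection $\PP/Y\to\C$. Explicitly,
given morphisms $k_p\colon P\to K$ ($p\in\PP/Y$) with
$k_{q\circ g}=k_q\circ g$, there is a unique $k\colon Y\to K$ such that
$k\circ p=k_p$ for all $p$.
\end{definition}

Let $\lambda$ be a regular cardinal. A category is \emph{$\lambda$-filtered} if
every $\lambda$-small diagram in it (one with fewer than $\lambda$ morphisms)
has a cocone; \emph{filtered} means $\omega$-filtered. A functor is
\emph{$\lambda$-accessible} if it preserves small $\lambda$-filtered colimits,
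and an object $P$ is \emph{$\lambda$-presentable} if $\C(P,-)$ is
$\lambda$-accessible. A cocomplete category is \emph{locally
$\lambda$-presentable} if it has a set of $\lambda$-presentable objects from
which every object is obtained as a $\lambda$-filtered colimit.

\begin{example}[{\cite[1.16--1.22]{AR94}}]\label{E:lp}
In a locally $\lambda$-presentable category, the full subcategory of
$\lambda$-presentable objects is essentially small, dense, and closed under
$\lambda$-small colimits.
\end{example}

\subsection{Algebra and Coalgebra}

Let $F\colon\C\to\C$ be a functor. An \emph{algebra} $(B,b)$ is a morphism
$b\colon FB\to B$, and a \emph{coalgebra} $(X,x)$ is a morphism
$x\colon X\to FX$. Algebra morphisms $h\colon(B,b)\to(B',b')$ satisfy
$h\circ b=b'\circ Fh$, and coalgebra morphisms $f\colon (X,x)\to(Y,y)$ satisfy
$y\circ f=Ff\circ x$.

\begin{definition}
A \emph{solution} of a coalgebra $(X,x)$ in an algebra $(B,b)$ is a morphism
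$h\colon X\to B$ with $h=b\circ Fh\circ x$. A coalgebra is \emph{recursive} if
it has exactly one solution in every algebra.
\end{definition}

\begin{lemma}\label{L:colim}
Let $(X_i,x_i)$ be a diagram of recursive coalgebras whose carriers have a
colimit $\pi_i\colon X_i\to A$ in $\C$. Let $\alpha\colon A\to FA$ be the
unique morphism with $\alpha\circ\pi_i=F\pi_i\circ x_i$ for all $i$.
\begin{enumerate}
\item The coalgebra $(A,\alpha)$ is the colimit of the diagram, and it is
  recursive.
\item If $\alpha$ is invertible, then $(A,\alpha^{-1})$ is an initial algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $\pi_i$ are jointly epic. So a morphism $h$ out of $A$ is a coalgebra
morphism iff all $h\circ\pi_i$ are, which gives the first claim. Likewise, $h$
is a solution in $(B,b)$ iff each $h\circ\pi_i$ is the unique solution $h_i$ of
$(X_i,x_i)$. The $h_i$ form a cocone, since a solution precomposed with a
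coalgebra morphism is a solution. Hence there is exactly one such $h$.

(2) The equation $h=b\circ Fh\circ\alpha$ is equivalent to
$h\circ\alpha^{-1}=b\circ Fh$.
\end{proof}

\section{Initial Algebra Theorem}\label{sec:main}

\begin{assumption}\label{A:main}
We fix a category $\C$, an arbitrary endofunctor $F$ on it, and a dense full
subcategory $\PP$ such that any two objects of $\PP$ have a coproduct in $\C$
that lies in $\PP$.
\end{assumption}

\begin{notation}
Let $\R$ be the category of recursive coalgebras with carrier in $\PP$ and all
coalgebra morphisms between them, and let $V\colon\R\to\C$ be the forgetful
functor. We abbreviate objects $(X,x)$ and $(Y,y)$ of $\R$ to $X$ and $Y$. Thus
the component $c_X$ of a cocone depends on the structure $x$ as well as on the
carrier.
\end{notation}

\subsection{Shifting Cocones}

\begin{definition}
The \emph{coproduct extension} of $X\in\R$ by $p\colon P\to FX$, where
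$P\in\PP$, is the coalgebra $X_p$ with structure
\[
  x_p=\big(X+P\xrightarrow{~[x,p]~}FX\xrightarrow{~F\inl~}F(X+P)\big).
\]
\end{definition}

\begin{lemma}\label{L:ext}
The coalgebra $X_p$ lies in $\R$, and the following are coalgebra morphisms:
\begin{enumerate}
\item\label{i:inl} $\inl\colon X\to X_p$;
\item\label{i:sum} $f+g\colon X_p\to Y_q$, for $f\colon X\to Y$ in $\R$,
  $g\colon P\to Q$ in $\PP$, and $q\colon Q\to FY$ with $q\circ g=Ff\circ p$;
\item\label{i:nabla} $\nabla\colon X_x\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A morphism $[h,k]\colon X+P\to B$ is a solution in $(B,b)$ iff
$h=b\circ Fh\circ x$ and $k=b\circ Fh\circ p$. Exactly one $h$ satisfies the
first equation, and the second one defines $k$. So $X_p$ is recursive. The
three morphism equations are
\begin{align*}
  x_p\circ\inl &= F\inl\circ x,\\
  y_q\circ(f+g) &= F\inl\circ Ff\circ[x,p] = F(f+g)\circ x_p,\\
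  x\circ\nabla &= [x,x] = F\nabla\circ x_x. \qedhere
\end{align*}
\end{proof}

\begin{lemma}[Shift Lemma]\label{L:shift}
For every cocone $(c_X\colon X\to K)_{X\in\R}$ of $V$ there is a unique cocone
$(d_X\colon FX\to K)_{X\in\R}$ of $FV$ such that $d_X\circ x=c_X$ for all
$X\in\R$.
\end{lemma}
\begin{proof}
\emph{Uniqueness.} By Lemma~\ref{L:ext}\ref{i:inl}, such a cocone satisfies
$d_X\circ p = d_{X_p}\circ F\inl\circ p = d_{X_p}\circ x_p\circ\inr$, that is,
\begin{equation}\label{eq:d}
  d_X\circ p=c_{X_p}\circ\inr\qquad\text{for all $p\in\PP/FX$}.
\end{equation}
By density, this determines $d_X$.

\emph{Existence.} Since $c$ is a cocone, Lemma~\ref{L:ext}\ref{i:sum} gives
\begin{equation}\label{eq:nat}
  c_{X_p}\circ\inr = c_{Y_q}\circ\inr\circ g
  \qquad\text{whenever $q\circ g=Ff\circ p$}.
\end{equation}
For $f=\id$, this says that the right-hand sides of~\eqref{eq:d} form a cocone
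on $\PP/FX$. By density, \eqref{eq:d} therefore defines a morphism $d_X$. For
$g=\id$, equation~\eqref{eq:nat} now says that
$d_X\circ p=d_Y\circ Ff\circ p$ for all $p$. Hence $d_X=d_Y\circ Ff$, and $d$
is a cocone. Finally, \eqref{eq:d} for $p=x$ and
Lemma~\ref{L:ext}\ref{i:nabla} yield
\[
  d_X\circ x=c_{X_x}\circ\inr=c_X\circ\nabla\circ\inr=c_X. \qedhere
\]
\end{proof}

\subsection{Colimit of the Recursive Coalgebras}

\begin{theorem}\label{T:dense}
Under Assumption~\ref{A:main}, let $(\pi_X\colon X\to A)_{X\in\R}$ be a colimit
of $V$, with induced coalgebra structure $\alpha\colon A\to FA$. Then $F$
preserves this colimit iff $\alpha$ is invertible, and in that case
$(A,\alpha^{-1})$ is an initial algebra.
\end{theorem}
\begin{proof}
Since $F\pi_X\circ x=\alpha\circ\pi_X$, the following square commutes for every
object $K$:
\[
\begin{tikzcd}[column sep=28mm,row sep=11mm]
  \C(FA,K)
  \arrow{r}{k\,\mapsto\,k\circ\alpha}
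  \arrow{d}[swap]{k\,\mapsto\,(k\circ F\pi_X)}
  & \C(A,K)
  \arrow{d}{h\,\mapsto\,(h\circ\pi_X)}
  \\
  \Cocone(FV,K)
  \arrow{r}{d\,\mapsto\,(d_X\circ x)}
  & \Cocone(V,K)
\end{tikzcd}
\]
The right-hand map is bijective because $\pi$ is a colimit, and the lower one
is bijective by Lemma~\ref{L:shift}. So the left-hand map is bijective for all
$K$ iff the upper one is. The former says that $F$ preserves the colimit, and
the latter that $\alpha$ is invertible. Initiality follows from
Lemma~\ref{L:colim}.
\end{proof}

For an accessible endofunctor on a locally presentable category, every
sufficiently large regular cardinal $\lambda$ meets the hypotheses of the next
theorem.

\begin{theorem}[{\cite[Thm.~3.31]{WM24}}]\label{T:lp}
Let $F$ be a $\lambda$-accessible endofunctor on a locally
$\lambda$-presentable category. Then the recursive coalgebras with
$\lambda$-presentable carrier have a colimit $(A,\alpha)$, the morphism
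$\alpha$ is invertible, and $(A,\alpha^{-1})$ is an initial algebra.
\end{theorem}
\begin{proof}
Let $\PP$ consist of the $\lambda$-presentable objects. By Example~\ref{E:lp},
Assumption~\ref{A:main} holds and $\R$ is essentially small. By the same
example and Lemma~\ref{L:colim}, $\R$ has $\lambda$-small colimits, so it is
$\lambda$-filtered. Thus $V$ has a colimit, $F$ preserves it, and
Theorem~\ref{T:dense} applies.
\end{proof}

\begin{remark}
Coalgebra morphisms into $(A,\alpha)$ are the same as solutions in
$(A,\alpha^{-1})$. So $(A,\alpha)$ is the terminal recursive coalgebra. In
particular, it is terminal among the colimits of coalgebras from $\R$, which is
an intermediate step in the proof of~\cite{WM24}.
\end{remark}

\subsection{\texorpdfstring{$\Fil$}{Fil}-Accessible Categories}

Wißmann and Milius also state their theorem without cardinals, in the following
setting.

\begin{definition}[\cite{WM24}]
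Given a class $\Fil$ of filtered categories, call an object $P$
\emph{presentable} if $\C(P,-)$ preserves all colimits whose scheme is in
$\Fil$. The category $\C$ is \emph{$\Fil$-accessible} if it comes with a small
dense full subcategory $\Cp$ of presentable objects such that every slice
$\Cp/Y$ is in $\Fil$.
\end{definition}

Here $\Cp$ need not be closed under coproducts. We therefore enlarge it, using
the standard fact that adding retracts to a diagram does not change its
colimit.

\begin{lemma}\label{L:retract}
Let $\I$ be a full subcategory of $\J$ such that every object of $\J$ is a
retract of one in $\I$, and let $G\colon\J\to\C$ be a functor. Then every
cocone of $G|_{\I}$ extends uniquely to a cocone of $G$. Consequently, a cocone
of $G$ is a colimit iff its restriction to $\I$ is.
\end{lemma}
\begin{proof}
Let $m\colon j\to i$ and $e\colon i\to j$ satisfy $e\circ m=\id$, where
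$i\in\I$. An extension of a cocone $c$ must have $c_j=c_i\circ Gm$. Given
$f\colon j\to j'$ and a retraction $(i',m',e')$ for $j'$, we have
\[
  c_{i'}\circ Gm'\circ Ff = c_{i'}\circ G(m'\circ f\circ e)\circ Gm
  = c_i\circ Gm.
\]
For $f=\id$ this shows that $c_j$ is independent of the retraction, and so
agrees with the given component if $j\in\I$. For general $f$ it is the cocone
condition.
\end{proof}

\begin{theorem}[{cf.~\cite[Thm.~3.30]{WM24}}]\label{T:fil}
Let $F$ be an endofunctor on a $\Fil$-accessible category $\C$ in which any two
presentable objects have a coproduct. Let $\Rp$ be the category of recursive
coalgebras with carrier in $\Cp$. If the forgetful functor $\Rp\to\C$ has a
colimit $A$ that $F$ preserves, then the induced $\alpha\colon A\to FA$ is
invertible, and $(A,\alpha^{-1})$ is an initial algebra.
\end{theorem}

\noindent
The original statement assumes in addition that $\Rp$ lies in $\Fil$.

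\begin{proof}
Let $\PP$ consist of all presentable objects. It is closed under binary
coproducts, because $\C(P+Q,-)\cong\C(P,-)\times\C(Q,-)$ and binary products
commute with filtered colimits in $\Set$.

For $X\in\PP$, the functor $\C(X,-)$ preserves the colimit of $\Cp/X\to\C$.
Hence $\id_X=e\circ m$ for some $m\colon X\to Q$ and $e\colon Q\to X$ with
$Q\in\Cp$. Every object $p\colon X\to Y$ of $\PP/Y$ is then a retract of
$p\circ e\in\Cp/Y$. So $\PP$ is dense by Lemma~\ref{L:retract}, and
Assumption~\ref{A:main} holds.

The same $m$ and $e$ exhibit $(X,x)\in\R$ as a retract of the coalgebra
$(Q,Fm\circ x\circ e)$. This coalgebra lies in $\Rp$: an $h\colon Q\to B$
satisfies $h=b\circ F(h\circ m)\circ x\circ e$ iff $h=k\circ e$ for a solution
$k$ of $(X,x)$ in $(B,b)$ (take $k=h\circ m$), and there is exactly one such
$k$.

By Lemma~\ref{L:retract} for $V$ and for $FV$, the given colimit extends to a
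colimit of $V\colon\R\to\C$ that $F$ preserves. It induces the same $\alpha$,
and Theorem~\ref{T:dense} applies.
\end{proof}

\section{Comparison with the Chain and with Earlier Proofs}\label{sec:compare}

\paragraph{The initial-algebra chain.}
Applying $F$ to the chain $0\to F0\to F^20\to\cdots$ shifts it by one step. The
chain and its image thus have the same cocones, via $d_n=c_{n+1}$, and this is
why its colimit is a fixed point when $F$ preserves it. For the diagram $V$ one
would like to put $d_X=c_{(FX,Fx)}$, but $FX$ need not lie in $\PP$.
Formula~\eqref{eq:d} takes the successor step piece by piece, with $X_p$ in the
role of the successor of $X$ on the piece $p$ of $FX$. From there on, the proof
of Theorem~\ref{T:dense} is the classical one for the chain.

\paragraph{Earlier proofs.}
The arguments in~\cite{WM24,UW26} start from a morphism $P\to FA$ with $P$
presentable. Before a coproduct extension can be formed, this morphism has to
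be factorized through some $F\pi_X$. The factorization is not unique, and a
further argument with filteredness and presentability is needed to reconcile
different choices. Wißmann and Milius use this to present $(FA,F\alpha)$ as the
colimit of a second diagram of coalgebras. They then prove that the colimit
injections into $(A,\alpha)$ are unique as coalgebra morphisms, derive a
universal property, and conclude by Lambek's argument. Urbat and Wißmann shorten
this considerably, but still work with the existence and essential uniqueness
of factorizations through filtered colimits.

Lemma~\ref{L:shift} starts from a morphism $P\to FX$, which determines its
coproduct extension outright. There is nothing to factorize and no choice to
reconcile. Each of the three verifications in its proof is the cocone condition
for one morphism of Lemma~\ref{L:ext}. In Theorem~\ref{T:lp}, filteredness
serves only to show that $F$ preserves the colimit, and by
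Theorem~\ref{T:dense} that condition is necessary.

The following example shows that the proof also applies where the slices are
not filtered.

\begin{example}
Let $\C$ be a finitary variety and let $F$ preserve sifted colimits. The
finitely generated free algebras form an essentially small dense subcategory
$\PP$ closed under finite coproducts, and every small category with finite
coproducts is sifted~\cite{ARV11}. By Lemma~\ref{L:colim}, $\R$ has finite
coproducts, so $F$ preserves the colimit of $V$. By Theorem~\ref{T:dense}, the
initial algebra is the colimit of the recursive coalgebras carried by finitely
generated \emph{free} algebras.

For abelian groups, the slice $\PP/(\mathbb{Z}/2)$ is not filtered. Indeed,
multiplication by $1$ and by $3$ are endomorphisms of its object
$\mathbb{Z}\twoheadrightarrow\mathbb{Z}/2$. A homomorphism into a free abelian
group that merges them is zero, so it is not a morphism of the slice.
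\end{example}

\section{Conclusions and Future Work}\label{sec:concl}

The construction of Wißmann and Milius is correct for the same reason as
Adámek's: applying the functor does not change the cocones of the diagram.
Density and binary coproducts suffice to prove this.

Lemma~\ref{L:shift} uses recursiveness only to know that $X_p$ belongs to $\R$.
It therefore holds for every full subcategory of coalgebras carried by $\PP$
that is closed under coproduct extensions. For example, taking all coalgebras
with finitely presentable carrier reproves that the rational fixed
point~\cite{AMV06} is a fixed point. The proofs in this paper have not been
machine-checked. As they consist of equations and universal properties, a
formalization is a natural next step.

\end{document}
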